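\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\CC}{\mathcal{CC}}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of irreducibility]{A Short Proof of the Irreducibility of Characteristic Cycles for a Family of $K$-Orbit Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K = GL(p) \times GL(q)$ act on the variety of complete flags in $\C^{p+q}$.
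Graham, Jeon and Larson proved that the characteristic cycle is irreducible for a family of $K$-orbit closures
built from smooth ones by commuting simple reflections.
We give a short proof of their theorem.
The kernel of the differential of the resolution is found by intersecting a line with a linear subspace in
Pl\"ucker space, and one dimension count then yields both smallness and irreducibility.
The proof needs neither Larson's smallness theorem, nor the normality of orbit closures, nor any calculation with clans.
We also show that the two length hypotheses of the theorem can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex variety and $Y \subset X$ an irreducible closed subvariety, with intersection
cohomology complex $\IC_Y$. The conormal variety of $Y$ occurs once in the characteristic cycle $\CC(\IC_Y)$,
and the cycle is called irreducible when nothing else occurs. This paper concerns the case where $X$ is the
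flag variety of $G = GL(n)$ and $Y$ is the closure $X_v$ of an orbit $v$ of $K = GL(p) \times GL(q)$, $p+q=n$.
Graham, Jeon and Larson \cite[Theorem 6.3]{GJL} proved that $\CC(\IC_{X_v})$ is irreducible when $X_v$ arises from a smooth
orbit closure $X_{v_0}$ through the monoid action of a set $I$ of commuting simple reflections, subject to two
conditions on lengths. We give a simpler proof of this result, which is stated in full as Theorem \ref{t:main}.

The proof in \cite{GJL} studies a resolution $\mu: Z \to X_v$ in three steps. First, $\mu$ is small, by a
result of Larson's thesis \cite[Prop.~5.3.2]{Lar}. Second, the fibers of $\mu$ are smooth and strongly reduced, meaning
that their tangent spaces are the kernels of $d\mu$ \cite[Theorem 6.2]{GJL}. This is the longest step. It uses
a count of orbits by means of clans, a transitive action on each fiber, the normality of orbit closures due to
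Brion \cite{Bri}, and Zariski's connectedness and main theorems. Third, these properties of $\mu$ force
the characteristic cycle to be irreducible \cite[Theorem 2.2]{GJL}.

We keep the resolution and replace the first two steps by two elementary lemmas. Each $i \in I$ determines a
$\P^1$-fibration of $X$. Let $D_i$ be the union of those fibers which lie in $X_{v_0}$. Lemma \ref{l:fiber} says that
the dimension of $\ker d\mu$ above a flag $E \in X_{v_0}$ is the number of $D_i$ containing $E$. The reason is that a
line tangent to a linear subspace is contained in it. The length conditions give $\codim D_i \geq 2$, and
Lemma \ref{l:codim} deduces that any $k$ of the $D_i$ meet in codimension at least $2k-(k-1)$. The reason is that
the incidence of a line with a hyperplane is a single equation. So $d\mu$ has a $k$-dimensional kernel
only in codimension greater than $k$, which gives smallness and irreducibility together.

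This last implication is due to Aluffi \cite{Alu}, who calls such resolutions \emph{trim}; we include its short proof.
The underlying method, which is to bound the set of covectors killed by the pullback to a resolution, goes back to the work of
Bressler, Finkelberg and Lunts \cite{BFL} on Schubert varieties in Grassmannians. Timchenko \cite{Tim} applied it
to $K$-orbits on Grassmannians. The resolution is of the kind introduced by Barbasch and Evens \cite{BE},
and we use it in the fiber product form found in \cite{EWY}, \cite{Lar} and \cite[Section 9.1]{GJL}.
Our contribution is the direct verification that it is trim. Beyond standard facts, the only result we quote is
McGovern's description of the smooth orbit closures \cite{McG}, which is also the starting point of \cite{GJL}.

The paper is arranged as follows. Section \ref{s:criterion} proves Aluffi's criterion. Section \ref{s:orbits}
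fixes notation and describes the smooth orbit closures and the map $\mu$. Section \ref{s:main} proves the two lemmas
and the theorem. The last two sections are complements which the proof does not use:
Section \ref{s:alternative} removes the length hypotheses, and Section \ref{s:example} shows by an example that
the bound in Lemma \ref{l:codim} is sharp.

\section{Trim resolutions and characteristic cycles} \label{s:criterion}

Throughout this section, $\mu: Z \to X$ is a proper morphism of smooth irreducible complex varieties which is
birational onto its image $Y$. The empty set is understood to have infinite codimension. We need three standard facts.

\begin{itemize}
\item[(a)] Suppose $\mu$ is small, that is, for each $k \geq 1$ the points of $Y$ with $k$-dimensional fiber
form a set of codimension greater than $2k$. Then $\IC_Y = R\mu_* \Q_Z[\dim Z]$ \cite[Section 6.2]{GM}.
\item[(b)] The singular support of $R\mu_* \Q_Z$ lies in the image in $T^*X$ of
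\[
\Lambda = \{ (z,\xi) \mid z \in Z,\ \xi \in T^*_{\mu(z)}X,\ \xi \circ d\mu_z = 0 \}
\]
\cite[Prop.~5.4.4]{KS}.
\item[(c)] The cycle $\CC(\IC_Y)$ has pure dimension $\dim X$, is supported on the singular support of $\IC_Y$,
and contains the conormal variety of $Y$ with coefficient $1$ \cite[Section 4.3]{Dim}.
\end{itemize}

\begin{proposition}[Aluffi {\cite[Theorem 1.1 and Prop.~3.1]{Alu}}] \label{p:trim}
Let $Z_k = \{ z \in Z \mid \dim \ker d\mu_z = k \}$. If $\codim Z_k > k$ for all $k \geq 1$, then
$\mu: Z \to Y$ is small and $\CC(\IC_Y)$ is irreducible.
\end{proposition}

\begin{proof}
For $k \geq 1$, every $k$-dimensional component of a fiber lies in $\bigcup_{j \geq k} Z_j$, which has dimension
less than $\dim Z - k$. Hence the points with $k$-dimensional fiber form a set of dimension less than
$\dim Z - 2k$, and $\mu$ is small.

The part of $\Lambda$ over $Z_k$ is a vector bundle of rank $\dim X - \dim Z + k$. For $k=0$ it is irreducible of
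dimension $\dim X$, and for $k \geq 1$ its dimension is smaller. So the image of $\Lambda$ contains at most one
irreducible closed subvariety of $T^*X$ of dimension $\dim X$. Now apply (a), (b) and (c).
\end{proof}

\section{$K$-orbit closures and their resolutions} \label{s:orbits}

In this section we express the objects of the theorem in terms of flags.

\subsection{Notation} \label{ss:notation}
A point of $X = G/B$ is a flag $E = (E^0 \subset \cdots \subset E^n = \C^n)$ with $\dim E^i = i$.
Let $\theta$ be the diagonal matrix with $p$ entries $1$ followed by $q$ entries $-1$. Its centralizer
$K = GL(p) \times GL(q)$ is connected and has finitely many orbits on $X$. For an orbit $v$, write $X_v$ for its
closure and $\ell(v) = \dim X_v$. Write $y \leq v$ if $X_y \subseteq X_v$.

We identify the simple reflection $s_i$ with its index $i \in \{1, \ldots, n-1\}$. For a set $I$ of indices,
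let $\pi_I: X \to G/P_I$ be the map which forgets $E^i$ for $i \in I$, and put $\pi_i = \pi_{\{i\}}$. The fiber of $\pi_i$
through $E$ is
\[
L_i(E) = \P(E^{i+1}/E^{i-1}) \cong \P^1 .
\]
From now on $I$ is a set of commuting simple reflections, so it contains no two consecutive integers.
The fiber of $\pi_I$ through $E$ is then $\prod_{i \in I} L_i(E)$. Let $w_I = \prod_{i \in I} s_i$.
The monoid action of Richardson and Springer \cite{RS} is given by
\[
X_{v * w_I} = \pi_I^{-1}(\pi_I(X_v)).
\]
Thus $\ell(v * w_I) \leq \ell(v) + |I|$, and $v * w_I$ can be computed by applying the $s_i$ one at a time, in any order.

\subsection{Smooth orbit closures} \label{ss:smooth}
Call a subspace $U \subseteq \C^n$ \emph{stable} if $\theta U = U$. For a subset $C \subseteq \{0, \ldots, n\}$
containing $0$ and $n$, let
\[
X(C) = \{ E \in X \mid E^c \text{ is stable for all } c \in C \}.
\]
A partial flag $(E^c)_{c \in C}$ of stable subspaces is the direct sum of two partial flags, one in each eigenspace
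of $\theta$. Its $K$-orbit is therefore closed, and is determined by the traces of $\theta$ on the $E^c$.
The preimages in $X$ of these orbits are smooth, and they are the connected components of $X(C)$.
They are the closures of the derived functor orbits of \cite{McG}, and we use the following part of the theorem proved there.

\begin{theorem}[McGovern {\cite[Section 3]{McG}}] \label{t:mcgovern}
Every smooth $K$-orbit closure in $X$ is a connected component of $X(C)$ for some $C$.
\end{theorem}

Fix a smooth orbit closure $X_0 = X_{v_0}$ and such a set $C$. For $1 \leq i \leq n-1$, define
\[
D_i = \{ E \in X_0 \mid L_i(E) \subseteq X_0 \}.
\]
This is a $K$-invariant union of fibers of $\pi_i$. It is closed because $\pi_i$ is an open map.
Since $L_i(E)$ is connected, a flag $E \in X_0$ lies in $D_i$ exactly when $L_i(E) \subseteq X(C)$.
Hence $D_i = X_0$ if $i \notin C$, while for $i \in C$ and $E \in X_0$,
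\begin{equation} \label{e:D}
E \in D_i \iff \text{every $U$ with $E^{i-1} \subsetneq U \subsetneq E^{i+1}$ is stable.}
\end{equation}

\subsection{The resolution} \label{ss:resolution}
Let $v = v_0 * w_I$, and define
\[
Z = \{ (E,F) \in X_0 \times X \mid \pi_I(E) = \pi_I(F) \}, \qquad \mu: Z \to X, \quad \mu(E,F) = F.
\]
The first projection makes $Z$ a $(\P^1)^{|I|}$-bundle over $X_0$, so $Z$ is smooth, irreducible and projective.
The image of $\mu$ is $X_v$. In the notation of \cite{GJL}, $Z = G_{v_0} \times^B P_I/B$.

\section{Irreducibility of the characteristic cycle} \label{s:main}

In this section we check that $\mu$ satisfies the hypothesis of Proposition \ref{p:trim}.

\subsection{Fibers}
For $E \in X_0$, let $I(E) = \{ i \in I \mid E \in D_i \}$.

\begin{lemma} \label{l:fiber}
Suppose $I \subseteq C$, and let $z = (E,F) \in Z$. The first projection identifies $\mu^{-1}(F)$ with
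$\prod_{i \in I(E)} L_i(E)$, and $\ker d\mu_z$ with the tangent space to this product at $E$.
In particular, $\dim \ker d\mu_z = |I(E)|$.
\end{lemma}

\begin{proof}
Let $\Pi = \prod_{i \in I} L_i(E)$ be the fiber of $\pi_I$ through $E$. The first projection identifies
$\mu^{-1}(F)$ with $X_0 \cap \Pi$, and $\ker d\mu_z$ with $T_E X_0 \cap T_E \Pi$.
The subproduct $\prod_{i \in I(E)} L_i(E)$ through $E$ is connected and lies in $X(C)$ by \eqref{e:D}, so it
lies in $X_0$. It remains to show, for $i \in I \smallsetminus I(E)$, that the $i$-th coordinate is constant on $X_0 \cap \Pi$
and that the $i$-th component vanishes on $T_E X_0 \cap T_E \Pi$.

Let $\rho: X \to \P(\bigwedge^i \C^n)$ send a flag to the Pl\"ucker point of its $i$-dimensional member.
On $\Pi$, the map $\rho$ is the projection to $L_i(E)$ followed by an isomorphism onto a straight line $\lambda$.
A subspace is stable exactly when its Pl\"ucker point lies in one of the two projectivized eigenspaces of
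$\bigwedge^i \theta$. These are disjoint and $X_0$ is connected, so $\rho(X_0)$ lies in one of them, say $H$.
Since $E \notin D_i$, \eqref{e:D} shows that $\lambda \not\subseteq H$. The line $\lambda$ therefore meets
the linear subspace $H$ only at $\rho(E)$, and is not tangent to it there. This gives both assertions.
\end{proof}

\subsection{The codimension estimate}
For nonempty $J \subseteq I$, let $D_J = \bigcap_{i \in J} D_i$.

\begin{lemma} \label{l:codim}
Suppose $I \subseteq C$ and $\codim_{X_0} D_i \geq 2$ for all $i \in I$. Then $\codim_{X_0} D_J > |J|$
for every nonempty $J \subseteq I$.
\end{lemma}

\begin{proof}
The group $K$ preserves each $D_i$ and permutes transitively the fibers of the map $E \mapsto (E^c)_{c \in C}$
on $X_0$. We may therefore fix the $E^c$ and compute codimensions in a single fiber $\Phi$.
Call $E^b/E^a$ a \emph{block}, with ends $a$ and $b$, if $a<b$ are successive elements of $C$.
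Then $\Phi$ is the product of the flag varieties of the blocks.

For $i \in I$, with neighbors $a < i < b$ in $C$, let
\[
f_i: \Phi \to M_i = \P\bigl((E^i/E^a)^*\bigr) \times \P(E^b/E^i)
\]
record the hyperplane $E^{i-1}/E^a$ and the line $E^{i+1}/E^i$. Let $f = (f_i)_{i \in J}: \Phi \to M = \prod_{i \in J} M_i$.
These maps are equivariant for the product of the general linear groups of the blocks, which is transitive on $\Phi$.
So each is a fiber bundle over its image. The map $f_i$ is onto, and by \eqref{e:D} we have
$D_i \cap \Phi = f_i^{-1}(\Delta_i)$ for a closed subset $\Delta_i \subset M_i$. By hypothesis $\codim_{M_i} \Delta_i \geq 2$. Thus
\[
D_J \cap \Phi = f^{-1}(\Delta), \qquad \text{where } \Delta = \prod_{i \in J} \Delta_i \text{ and } \codim_M \Delta \geq 2|J|.
\]

From the flag in each block, $f$ records at most the line and the hyperplane. It records both only if both ends
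of the block lie in $J$, and this happens for at most $|J|-1$ blocks. Such a block has dimension at least $2$, since
$J$ contains no consecutive integers. The only constraint it imposes is that the line lie in the hyperplane, which is
one equation. Hence $\codim_M f(\Phi) \leq |J|-1$, and
\[
\codim_\Phi f^{-1}(\Delta) \geq \dim f(\Phi) - \dim \Delta \geq 2|J| - (|J|-1) > |J|. \qedhere
\]
\end{proof}

\subsection{Smallness and characteristic cycles}
We can now prove the theorem of Graham, Jeon and Larson, and with it Larson's result on smallness.

\begin{theorem}[{\cite[Theorem 6.3]{GJL}, \cite[Prop.~5.3.2]{Lar}}] \label{t:main}
Let $X_{v_0}$ be a smooth orbit closure of $K = GL(p) \times GL(q)$ in the flag variety of $GL(p+q)$, let $I$ be a set of commuting simple reflections,
and put $v = v_0 * w_I$. Assume that
\begin{equation} \label{e:length}
\ell(y * w_I) = \ell(y) + |I|
\end{equation}
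holds for $y = v_0$, and for every $y \leq v_0$ with $\ell(y) = \ell(v_0) - 1$.
Then $\mu: Z \to X_v$ is a small resolution, and $\CC(\IC_{X_v})$ is irreducible.
\end{theorem}

\begin{proof}
Let $i \in I$. Each irreducible component of $D_i$ is a closed $K$-invariant union of fibers of $\pi_i$, so it is an
orbit closure $X_y$ with $y \leq v_0$ and $y * s_i = y$. Then
$\ell(y * w_I) = \ell(y * w_{I \smallsetminus \{i\}}) < \ell(y) + |I|$, so the hypothesis forces
$\ell(y) \leq \ell(v_0) - 2$. Thus
\begin{equation} \label{e:two}
\codim_{X_0} D_i \geq 2 \quad \text{for all } i \in I.
\end{equation}

In particular $D_i \neq X_0$ for $i \in I$, so $I \subseteq C$ and both lemmas apply.
By Lemma \ref{l:fiber}, $\mu$ is injective on the dense open set of $(E,F)$ with $I(E) = \emptyset$, so it
is birational onto $X_v$. By the same lemma, for $k \geq 1$ the set $Z_k$ lies over
$\bigcup_{|J|=k} D_J$ in the bundle $Z \to X_0$. Lemma \ref{l:codim} gives $\codim Z_k > k$, and
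Proposition \ref{p:trim} completes the proof.
\end{proof}

\begin{remark}
The formula for the equivariant Chern--Mather class of $X_v$ in \cite[Corollary 6.4]{GJL} is deduced there from
a theorem of Jones \cite{Jon}. Its hypotheses are exactly the two conclusions of Theorem \ref{t:main}.
\end{remark}

\begin{remark}
If $v_0 * s_i \neq v_0$ for all $i \in I$, then $I \subseteq C$, and Lemma \ref{l:fiber} shows that the fibers of $\mu$
are strongly reduced products of projective lines, as in \cite[Theorem 6.2]{GJL}. That theorem also asserts that $X_0 \cap \Pi$ is homogeneous,
and that for $E$ in the orbit $y$ its factors are indexed by the $i \in I$ with $y * s_i = y$.
These facts were not needed above, but they follow quickly. For $i \in I(E)$, \eqref{e:D} shows that
$E^{i \pm 1}$ are stable and that $\theta$ is a scalar on $E^{i+1}/E^{i-1}$. Splitting the partial flag
$(E^{i \pm 1})_{i \in I(E)}$ by stable subspaces therefore embeds $\prod_{i \in I(E)} GL(E^{i+1}/E^{i-1})$ in $K$.
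This subgroup fixes $E^j$ for $j \notin I(E)$ and is transitive on $\prod_{i \in I(E)} L_i(E)$.
In particular $y * s_i = y$ for $i \in I(E)$. Conversely, $y * s_i = y$ gives $L_i(E) \subseteq X_y \subseteq X_0$.
\end{remark}

\section{Alternative presentations and the length hypotheses} \label{s:alternative}

An orbit $v$ may have several presentations $v_0 * w_I$ with $X_{v_0}$ smooth. In \cite[Theorem 7.1]{GJL},
noncompact imaginary reflections are moved from $I$ into $v_0$. Here we do the same for the reflections
which violate \eqref{e:two}. For $\epsilon = \pm 1$, write $U_\epsilon$ for the $\epsilon$-eigenspace of $\theta$ on a space $U$.

\begin{lemma} \label{l:absorb}
If $X_0 = X_{v_0}$ is smooth and $\codim_{X_0} D_i \leq 1$, then $X_{v_0 * s_i}$ is smooth.
\end{lemma}

\begin{proof}
If $D_i = X_0$ then $v_0 * s_i = v_0$. So assume the codimension is $1$. Then $i \in C$; let $a<i<b$ be its neighbors in $C$.
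By \eqref{e:D}, a flag $E \in X_0$ lies in $D_i$ exactly when $E^{i \pm 1}$ are stable and $\theta$ acts on $E^{i+1}/E^{i-1}$
by a scalar $\epsilon$. For a given $\epsilon$, this means that
\[
E^{i-1}/E^a \supseteq (E^i/E^a)_{-\epsilon} \quad \text{and} \quad E^{i+1}/E^i \subseteq (E^b/E^i)_{\epsilon}.
\]
The locus so defined is empty or has codimension $\dim (E^b/E^a)_{-\epsilon}$, a number independent of $E \in X_0$.
Hence $(E^b/E^a)_{-\epsilon}$ is a line for some $\epsilon$, and $\theta$ acts by $\epsilon$ on $E^i/E^a$ or on $E^b/E^i$.
Passing to annihilators in $(\C^n)^*$ exchanges the two cases, so we assume the first.

Then $E^{i-1}$ is stable for all $E \in X_0$. So $X_0$ lies in a connected component $X'$ of $X(C')$, where
$C' = (C \smallsetminus \{i\}) \cup \{i-1\}$. The variety $X'$ is smooth and is a union of fibers of $\pi_i$.
For $F \in X'$, the space $(F^b/F^{i-1})_\epsilon$ is a hyperplane in $F^b/F^{i-1}$, so it contains a line $U/F^{i-1}$
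of the plane $F^{i+1}/F^{i-1}$. Replacing $F^i$ by $U$ gives a flag in $X(C)$ with the traces that define $X_0$.
Thus every fiber of $\pi_i$ in $X'$ meets $X_0$, and $X' = X_{v_0 * s_i}$.
\end{proof}

\begin{corollary} \label{c:general}
Let $X_{v_0}$ be any smooth $K$-orbit closure, $I$ any set of commuting simple reflections, and $v = v_0 * w_I$.
Then $X_v$ has a small resolution, and $\CC(\IC_{X_v})$ is irreducible.
\end{corollary}

\begin{proof}
Among all such presentations of $v$, choose one with $|I|$ minimal. If \eqref{e:two} failed for some $i$, then by
Lemma \ref{l:absorb}, $v = (v_0 * s_i) * w_{I \smallsetminus \{i\}}$ would be a shorter presentation.
So \eqref{e:two} holds, and this is the only consequence of \eqref{e:length} used in the proof of Theorem \ref{t:main}.
\end{proof}

\section{An example} \label{s:example}

Let $p = q = r \geq 2$ and $C = \{0, 2, \ldots, 2r\}$. Let $X_0$ be the component of $X(C)$ on which $\theta$ has
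eigenvalues $1$ and $-1$ in every block, and let $I = \{2, 4, \ldots, 2r-2\}$. For $r=2$, $X_v$ is the
orbit closure with clan $(1212)$ studied in \cite[Section 9.2]{GJL}.

The fiber $\Phi$ of Lemma \ref{l:codim} is $(\P^1)^r$, with coordinates $t_j = E^{2j-1}/E^{2j-2}$. In each factor, let $0$ and $\infty$
denote the eigenlines for $1$ and $-1$. By \eqref{e:D}, $D_{2j} \cap \Phi$ is defined by
$\{t_j, t_{j+1}\} = \{0, \infty\}$. It has codimension $2$, so \eqref{e:two} holds and $\CC(\IC_{X_v})$ is irreducible.
The set $D_I \cap \Phi$ consists of the two points $(0, \infty, 0, \ldots)$ and $(\infty, 0, \infty, \ldots)$,
and the fiber of $\mu$ over each of them is $(\P^1)^{r-1}$. Thus $D_I$ has codimension $r = |I|+1$, and the bound of
Lemma \ref{l:codim} is attained for every positive value of $|I|$.

\end{document}
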